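\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Treg}{(T^*X)_{\mathrm{reg}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title[The quantum geodesic transform at infinite time]{The Fourier--Helgason transform as the limit of the quantum geodesic transform: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cotangent bundle of a noncompact symmetric space $G/K$ can be quantized in the vertical polarization or in Lisiecki's horizontal one. Ferreira, Hilgert, Mour\~ao and Nunes proved that the geodesic flow carries the first to the second in infinite time, and that its regularized lift to quantum states converges to the Fourier--Helgason transform, up to explicit phases.

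We give a short proof of both statements in their full generality. First, a single differential yields the limits of the polarizations and of the half-forms, with the normalizing constant. Then we apply Fresnel's formula to the spectral integral before integrating over the boundary. This expresses the transform as an absolutely convergent integral, whose limit follows by dominated convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $X=G/K$ be a symmetric space of noncompact type and $B=K/M$ its boundary. On the regular part of $T^*X$ there are two natural invariant real polarizations, given by the projections
$$
\pi:\Treg\longrightarrow X,\qquad \widehat\pi:\Treg\longrightarrow B\times\fa_+ .
$$
The vertical polarization $\Pm_0$ has $L^2(X)$ as its quantum space. The horizontal, or Fourier, polarization $\Pm_{\mathrm F}$ is due to Lisiecki \cite{Li}, and its quantum space is the target of the Fourier--Helgason (FH) transform. Lisiecki found that the Blattner--Kostant--Sternberg pairing of these two spaces gives the FH transform for complex $G$, but not in general.

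Ferreira, Hilgert, Mour\~ao and Nunes \cite{FHMN} recovered the FH transform for every $G$ by another route. They move $\Pm_0$ by the geodesic flow $\varphi_t$, lift the motion to unitary operators $U_t$ on half-form corrected states, and let $t\to+\infty$. The purpose of this note is to give a simpler proof of their two main results.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thA}, in Section \ref{secA}). On $\Treg$, the polarizations $\Pm_t=(\varphi_{-t})_*\Pm_0$ converge to $\Pm_{\mathrm F}$ as $t\to+\infty$.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{thB}, in Section \ref{secB}). On Schwartz functions, and in the compact-open topology, the regularized quantum geodesic transform satisfies
$$
\lim_{\epsilon\to0}\lim_{t\to+\infty}U_t^\epsilon=(-1)^{d/2}e^{-i\pi r/4}\,\mathrm U .
$$
Here $r$ is the rank of $X$, $d$ counts the positive roots with multiplicity, and $\mathrm U$ is the FH transform multiplied by a gauge factor and by the phase of Harish-Chandra's $c$-function.
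\medskip

The function to be studied in Theorem B is an integral over a spectral parameter $\lambda\in\fa_+$ and a boundary point $b\in B$. In \cite{FHMN} the integral over $B$ is taken first, which leaves an oscillatory integral with a time-dependent amplitude. One then needs a Fatou theorem in the Schwartz topology, with estimates for all derivatives \cite[\S\S4.2--4.3]{FHMN}, and a stationary phase lemma for varying amplitudes on a cone with corners \cite[\S4.4]{FHMN}.

We integrate in the opposite order, and need neither. For fixed $b$, the integral over $\lambda$ is a free Schr\"odinger evolution on the flat space $\fa$. Its initial datum is integrable, because the Plancherel density has a double zero on each wall. Fresnel's formula therefore extracts the factor $t^{-r/2}e^{-i\pi r/4}$ exactly. The outcome is the identity \eqref{exact}, and its limit can be taken under the integral sign.

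The geometric part also becomes shorter. In \cite{FHMN}, Theorem A comes from finite-dimensional spherical representations, and the limit of the half-forms from the Maurer--Cartan form and an appendix on volumes. Here both are read off from the differential \eqref{diff}.

The techniques we combine are classical. Deriving large-time asymptotics from Fresnel's formula is standard on Euclidean space; see Dollard \cite{Do} and \cite[\S IX.7]{RS}. The substitution by $\bar N$ and the majorant in Section \ref{secB} come from the proof of the Fatou theorem for Poisson transforms \cite[Thm.~II.3.16]{He08} (see also \cite{HK,Mi}), and \cite{FHMN} uses them too. Behind \eqref{diff} lies the familiar contraction of $\fk$ to $\fm+\fn$. For the related scattering theory on $X$, which we do not use, see \cite{STS,Ka}. From \cite{FHMN} we take only definitions and conventions. The results we quote are the standard facts listed in Sections \ref{secmeas} and \ref{secFH}.

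\section{Preliminaries}

\subsection{Notation}

We fix the following data.

$G$ is a noncompact connected semisimple Lie group with finite center, $\sigma$ a Cartan involution, $K=G^\sigma$, $X=G/K$ and $x_o=eK$;

$G=KAN$ is an Iwasawa decomposition, written $g=k(g)e^{H(g)}n(g)$;

$\bar N=\sigma N$, $M=Z_K(A)$, $B=G/MAN=K/M$ and $b_o=eM$;

$\fg,\fk,\fa,\fn,\bar\fn,\fm$ are the Lie algebras, $r=\dim\fa$ and $d=\dim\fn$;

$\fa^*$ is identified with $\fa$ by the Killing form, whose complex bilinear extension is written $\lambda(Z)$;

$\fa_+$ is the open positive chamber, and $\rho\in\fa_+$ is half the sum of the positive roots with multiplicity;

$A(gK,kM)=-H(g^{-1}k)$ for $g\in G$ and $k\in K$.

Since $A$ normalizes $N$, for $g,h\in G$ and $Z\in\fa$ we have
\begin{equation}\label{coc}
H(ge^Z)=H(g)+Z,\qquad H(gh)=H(gk(h))+H(h).
\end{equation}
From $g^{-1}k(gh)=h\,n(gh)^{-1}e^{-H(gh)}$ we also get
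\begin{equation}\label{Ahb}
A(gK,gh\cdot b_o)=H(gh)-H(h).
\end{equation}

\subsection{Measures and orientations}\label{secmeas}

Measures are normalized as in \cite[\S II.3.1]{He08}. Thus $d\lambda$, $dZ$ and $da$ are $(2\pi)^{-r/2}$ times Lebesgue measure, $db$ is the $K$-invariant probability measure, $d\bar n=\sigma(dn)$ satisfies $\int_{\bar N}e^{-2\rho(H(\bar n))}d\bar n=1$, and $dx=da\,dn$ in the coordinates $an\cdot x_o$. Applying $\sigma$ to the last identity gives
\begin{equation}\label{dx}
\int_X F\,dx=\int_{A\times\bar N}F(a\bar n\cdot x_o)\,da\,d\bar n .
\end{equation}
For every $h\in G$ we have
\begin{equation}\label{db}
\int_B F\,db=\int_{\bar N}F(h\bar n\cdot b_o)\,e^{-2\rho(H(h\bar n))}\,d\bar n .
\end{equation}
For $h=e$ this is \cite[Thm.~I.5.20]{He84}. The general case follows from \eqref{coc} and the Jacobian formula $d(h\cdot kM)=e^{-2\rho(H(hk))}d(kM)$ of \cite[Lem.~I.5.19]{He84}.

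Measures are regarded as top forms by means of the orientations used in \cite{FHMN}. Given bases $(E_j)$ of $\fn$ and $(A_l)$ of $\fa$, the space $\fa$ is oriented by $(A_l)$, the space $X$ by $(E_j-\sigma E_j)$ followed by $(A_l)$, and $B$ by $(E_j+\sigma E_j)$.

\subsection{The two polarizations}

The regular covectors form the manifold $\Treg=G/M\times\fa_+$, where $(gM,\xi)$ is the translate by $g$ of $\xi\in\fa_+\subset T^*_{x_o}X$. The two projections and the geodesic flow are
$$
\pi(gM,\xi)=gK,\qquad \widehat\pi(gM,\xi)=(g\cdot b_o,\xi),\qquad \varphi_t(gM,\xi)=(ge^{t\xi}M,\xi).
$$
Put $\pi_t=\pi\circ\varphi_t$. The polarizations and their canonical forms are
$$
\Pm_t=\ker d\pi_t,\quad d\eta_t=\pi_t^*dx,\qquad\qquad
\Pm_{\mathrm F}=\ker d\widehat\pi,\quad \Omega=\widehat\pi^*(db\wedge d\lambda).
$$

\section{Polarizations and canonical forms along the geodesic flow}\label{secA}

\begin{theorem}\label{thA}
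As $t\to+\infty$, uniformly on compact subsets of $\Treg$,
$$
\Pm_t\longrightarrow\Pm_{\mathrm F}\qquad\text{and}\qquad
t^{-r}e^{-2\rho(t\xi+H(g))}\,d\eta_t\longrightarrow(-1)^d\,\Omega .
$$
\end{theorem}

\begin{proof}
Translating by $g$, write a tangent vector at $(gM,\xi)$ as $(\bar V+Z+V,\xi')$, with $\bar V\in\bar\fn$, $V\in\fn$ and $Z,\xi'\in\fa$. Translating by $g$ and by $ge^{t\xi}$, identify the targets of $d\widehat\pi$ and of $d\pi_t$, respectively, with $\bar\fn\oplus\fa$. Then $d\widehat\pi$ is the map
$$
L_\infty(\bar V+Z+V,\xi')=(\bar V,\xi'),
$$
while $d\pi_t$ sends our vector to $\Ad(e^{-t\xi})(\bar V+Z+V)+t\xi'$ modulo $\fk$. Every $V'\in\fn$ is congruent to $-\sigma V'\in\bar\fn$ modulo $\fk$, and $\sigma\Ad(e^{-t\xi})=\Ad(e^{t\xi})\sigma$. Hence, for $t>0$,
\begin{equation}\label{diff}
d\pi_t=D_tL_t,\qquad L_t(\bar V+Z+V,\xi')=\big(\bar V-\Ad(e^{2t\xi})\sigma V,\ \xi'+Z/t\big),
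\end{equation}
where $D_t=\Ad(e^{-t\xi})|_{\bar\fn}\oplus t\,\mathrm{id}_\fa$ has determinant $t^re^{2t\rho(\xi)}$.

Since $\Ad(e^{2t\xi})\to0$ on $\bar\fn$, we have $L_t\to L_\infty$, locally uniformly in $\xi$ and independently of $g$. These maps are onto, so their kernels converge. This is the first assertion.

Let $v$ be the top covector on $\bar\fn\oplus\fa$ that represents $d\bar n\,da$ and is positive on $(\sigma E_j),(A_l)$. We have $E_j-\sigma E_j\equiv-2\sigma E_j$ modulo $\fk$, and $E_j+\sigma E_j\equiv\sigma E_j$ modulo $\fm+\fa+\fn$. So \eqref{dx}, and \eqref{db} with $h=g$, give
$$
d\eta_t=(-1)^d\,t^re^{2t\rho(\xi)}L_t^*v,\qquad \Omega=e^{-2\rho(H(g))}L_\infty^*v .
$$
The second assertion now follows from $L_t\to L_\infty$.
\end{proof}

\section{Analytic results}

\subsection{The FH transform and the $c$-function}\label{secFH}

The FH transform is
$$
\widetilde f(\lambda,b)=\int_Xf(x)\,e^{(-i\lambda+\rho)(A(x,b))}\,dx .
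$$
It is unitary from $L^2(X)$ onto $L^2(\fa_+\times B,|c(\lambda)|^{-2}d\lambda\,db)$ \cite[Thm.~III.1.5]{He08}. We use four further facts.

\begin{itemize}
\item[(F1)] If $f$ is in the Schwartz space $\mathcal S(X)$, then $\widetilde f$ is smooth on $\fa\times B$, and each of its $\lambda$-derivatives is rapidly decreasing in $\lambda$, uniformly in $b$ \cite[Thm.~4]{EO}.

\item[(F2)] For $\mu\in\overline{\fa_+}$, $Z\in\fa_+$ and $\bar n\in\bar N$ one has \cite[Cor.~IV.6.6]{He84}
$$0\le\mu\big(H(e^Z\bar ne^{-Z})\big)\le\mu\big(H(\bar n)\big).$$

\item[(F3)] If $\re(i\nu)\in\fa_+$, then
$$c(\nu)=\int_{\bar N}e^{-(i\nu+\rho)(H(\bar n))}\,d\bar n,$$
and the integral converges absolutely \cite[Thm.~IV.6.14]{He84}.

\item[(F4)] The function $c$ is holomorphic near $\fa_+$. The function $1/c$ is smooth on $\fa$ and vanishes on every root hyperplane. Both statements are visible in the Gindikin--Karpelevich formula \cite[Thm.~IV.6.14]{He84}, whose only zeros or poles on $\fa$ come from the factors $\Gamma(i\nu(\alpha)/|\alpha|^2)$ in the numerator, one for each indivisible positive root $\alpha$. Each derivative of $1/c$ on $\fa$ is bounded by a polynomial \cite[Lem.~II.3.5]{He08}.
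\end{itemize}

\subsection{Fresnel's formula on the Weyl chamber}

Fix $f\in\mathcal S(X)$ and set
$$
q(\lambda,b)=\frac{\widetilde f(\lambda,b)}{|c(\lambda)|^2},\qquad
\phi(Z,b)=\int_{\fa_+}e^{i\lambda(Z)}q(\lambda,b)\,d\lambda .
$$

\begin{lemma}\label{lem}
The function $\phi$ is continuous on $\fa\times B$, and $|\phi(Z,b)|\le w(Z)$ for some $w\in L^1(\fa)$. For $\xi\in\fa_+$, $W\in\fa$ and $t>0$,
\begin{align}
q(\xi,b)&=\int_\fa e^{-i\xi(Z)}\phi(Z,b)\,dZ,\label{inv}\\
\int_{\fa_+}e^{i\lambda(W)-\frac{it}2|\lambda|^2}q(\lambda,b)\,d\lambda
&=e^{-i\pi r/4}\,t^{-r/2}\int_\fa e^{\frac i{2t}|W-Z|^2}\phi(Z,b)\,dZ.\label{fresnel}
\end{align}
\end{lemma}

\begin{proof}
By (F1) and (F4), $q$ is smooth and its $\lambda$-derivatives are rapidly decreasing, uniformly in $b$. In particular $\phi$ is continuous.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and use the coordinates $\lambda_j=\lambda(\alpha_j)$ and $Z=\sum z_j\alpha_j$. Then $\fa_+=(0,\infty)^r$ and $\lambda(Z)=\sum\lambda_jz_j$. Both $1/c$ and its conjugate vanish on $\{\lambda_j=0\}$. Therefore $q$ and $\partial_jq$ vanish there, together with their derivatives in the other coordinates. Integrating by parts twice in each $\lambda_j$ thus produces no boundary terms:
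$$
\prod_j(1+z_j^2)\ \phi(Z,b)=\int_{\fa_+}e^{i\lambda(Z)}\prod_j(1-\partial_j^2)\,q(\lambda,b)\,d\lambda .
$$
The right-hand side is bounded, so we can take $w=C\prod_j(1+z_j^2)^{-1}$. Now \eqref{inv} is Fourier inversion for the continuous function that equals $q(\cdot,b)$ on $\fa_+$ and zero elsewhere.

For $\re s>0$ we have $e^{i\lambda(W)-s|\lambda|^2/2}=s^{-r/2}\int_\fa e^{i\lambda(Z)-|W-Z|^2/2s}\,dZ$. Fubini's theorem gives
$$
\int_{\fa_+}e^{i\lambda(W)-s|\lambda|^2/2}q(\lambda,b)\,d\lambda
=s^{-r/2}\int_\fa e^{-|W-Z|^2/2s}\phi(Z,b)\,dZ .
$$
Both exponentials have modulus at most one, and $q(\cdot,b)$ and $\phi(\cdot,b)$ are integrable. Letting $s\to it$ yields \eqref{fresnel}.
\end{proof}

\section{The quantum geodesic transform and its limit}

\subsection{The transforms}

The quantum geodesic transform of \cite[\S5.1]{FHMN} is
$$
U_t(f\otimes\sqrt{dx})=e^{-\frac{it}2|\xi|^2}\,\pi_t^*\big(e^{\frac{it}2(\Delta+|\rho|^2)}f\big)\otimes\sqrt{d\eta_t},
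$$
where $\Delta$ is the Laplacian of $X$. It is regularized by expanding $f$ in plane waves and shifting their parameter into the complex domain.

\begin{definition}[{\cite[\S5.2]{FHMN}}]
Let $f\in\mathcal S(X)$, and let $\epsilon\in\fa_{\mathbb C}$ satisfy $\re(i\epsilon)\in\fa_+$. Then $U_t^\epsilon(f\otimes\sqrt{dx})=u_t^\epsilon\otimes\sqrt{d\eta_t}$, where
\begin{equation}\label{ut}
u_t^\epsilon(g,\xi)=e^{-it\epsilon(\xi)-\frac{it}2|\xi|^2}\int_B\int_{\fa_+}
e^{(i\lambda+i\epsilon+\rho)(A(ge^{t\xi}K,b))}\,e^{-\frac{it}2|\lambda|^2}q(\lambda,b)\,d\lambda\,db .
\end{equation}
The operator $\mathrm U$ is given at $(gM,\xi)$ by
$$
\mathrm U(f\otimes\sqrt{dx})=\frac{c(\xi)}{|c(\xi)|}\,\widetilde f(\xi,g\cdot b_o)\,e^{i\xi(H(g))}\otimes\sqrt{\frac{\Omega}{|c(\xi)|^2}} .
$$
\end{definition}

By \eqref{Ahb}, $H(g)=A(gK,g\cdot b_o)$, so $e^{i\xi(H(g))}$ is Lisiecki's gauge factor. The operator $\mathrm U$ differs from the FH transform by phases, and hence is unitary.

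Limits of half-forms are understood as in \cite[\S5.2]{FHMN}. Positive functions $s$ pass through the root by the rule $F\otimes\sqrt{s\omega}=\sqrt s\,F\otimes\sqrt\omega$. A family converges to $F\otimes\sqrt\omega$, with $\omega$ nowhere zero, if it can be written as $F_t\otimes\sqrt{\omega_t}$ with $F_t\to F$ and $\omega_t\to\omega$ uniformly on compact sets. The root is continued along the family. We write $\sqrt{(-1)^d\Omega}=(-1)^{d/2}\sqrt\Omega$. The choice between the two values of $(-1)^{d/2}$ is the choice between the two roots of $\Omega$.

\subsection{Passing to infinite time}\label{secB}

For $g\in G$, $\xi\in\fa_+$ and $\bar n\in\bar N$, put
$$
\nu=\xi+\epsilon,\qquad \bar n_t=e^{t\xi}\bar ne^{-t\xi},\qquad Y_t=H(g\bar n_t)-H(\bar n).
$$

\begin{proposition}\label{prop}
For every $t>0$,
\begin{multline}\label{exact}
e^{i\pi r/4}\,t^{r/2}e^{t\rho(\xi)}\,u_t^\epsilon(g,\xi)
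=\int_{\bar N}\int_\fa e^{(i\nu-\rho)(H(g\bar n_t))}\,e^{-(i\nu+\rho)(H(\bar n))}\\
\times e^{\frac i{2t}|Y_t-Z|^2}\,e^{-i\xi(Z)}\,\phi(Z,g\bar n_t\cdot b_o)\,dZ\,d\bar n .
\end{multline}
\end{proposition}

\begin{proof}
Write $W=A(ge^{t\xi}K,b)=t\xi+Y$ and apply \eqref{fresnel} to the inner integral in \eqref{ut}. Since
$$
\tfrac1{2t}|W-Z|^2=\tfrac t2|\xi|^2+\xi(Y-Z)+\tfrac1{2t}|Y-Z|^2,
$$
the prefactor in \eqref{ut} cancels, and the left-hand side of \eqref{exact} equals
$$
e^{2t\rho(\xi)}\int_B\int_\fa e^{(i\nu+\rho)(Y)}\,e^{\frac i{2t}|Y-Z|^2}\,e^{-i\xi(Z)}\,\phi(Z,b)\,dZ\,db .
$$
Now use \eqref{db} with $h=ge^{t\xi}$. We have $h\bar n=g\bar n_te^{t\xi}$, so $H(h\bar n)=H(g\bar n_t)+t\xi$. By \eqref{Ahb} and \eqref{db}, the substitution $b=h\bar n\cdot b_o$ gives
$$
b=g\bar n_t\cdot b_o,\qquad Y=Y_t,\qquad e^{2t\rho(\xi)}db=e^{-2\rho(H(g\bar n_t))}d\bar n .
$$
This is \eqref{exact}.
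\end{proof}

\begin{theorem}\label{thB}
For every $f\in\mathcal S(X)$, uniformly on compact subsets of $\Treg$,
$$
\lim_{\epsilon\to0}\lim_{t\to+\infty}U_t^\epsilon(f\otimes\sqrt{dx})=(-1)^{d/2}e^{-i\pi r/4}\,\mathrm U(f\otimes\sqrt{dx}).
$$
\end{theorem}

\begin{proof}
Fix $\epsilon$ and put $\zeta=\re(i\epsilon)=\re(i\nu)\in\fa_+$. Choose $0<\delta<1$ with $\rho-\delta\zeta\in\fa_+$. By (F2),
$$
(\zeta-\rho)(H(\bar n_t))\le(1-\delta)\,\zeta(H(\bar n_t))\le(1-\delta)\,\zeta(H(\bar n)).
$$
By \eqref{coc}, the difference $H(g\bar n_t)-H(\bar n_t)=H(gk(\bar n_t))$ is bounded when $g$ stays in a compact set. For such $g$, all $\xi\in\fa_+$ and all $t>0$, the integrand in \eqref{exact} is therefore bounded in modulus by
$$
C\,e^{-(\rho+\delta\zeta)(H(\bar n))}\,w(Z).
$$
This function is integrable on $\bar N\times\fa$, by (F3) and Lemma \ref{lem}.

Take any sequence $(t,g,\xi)\to(+\infty,g_0,\xi_0)$ with $g_0\in G$ and $\xi_0\in\fa_+$, and put $\nu_0=\xi_0+\epsilon$. For fixed $(\bar n,Z)$ we have $\bar n_t\to e$. Hence $Y_t$ converges and $e^{i|Y_t-Z|^2/2t}\to1$. By dominated convergence, \eqref{exact} tends to
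$$
e^{(i\nu_0-\rho)(H(g_0))}\int_{\bar N}e^{-(i\nu_0+\rho)(H(\bar n))}d\bar n\int_\fa e^{-i\xi_0(Z)}\phi(Z,g_0\cdot b_o)\,dZ .
$$
The two integrals are $c(\nu_0)$ and $q(\xi_0,g_0\cdot b_o)$, by (F3) and \eqref{inv}. The limit is continuous in $(g_0,\xi_0)$ and the sequence was arbitrary. So, uniformly on compact sets,
\begin{equation}\label{scalar}
t^{r/2}e^{\rho(t\xi+H(g))}\,u_t^\epsilon(g,\xi)\longrightarrow
e^{-i\pi r/4}\,c(\xi+\epsilon)\,e^{i(\xi+\epsilon)(H(g))}\,q(\xi,g\cdot b_o).
\end{equation}

Finally, write
$$
U_t^\epsilon(f\otimes\sqrt{dx})=t^{r/2}e^{\rho(t\xi+H(g))}u_t^\epsilon\otimes\sqrt{t^{-r}e^{-2\rho(t\xi+H(g))}d\eta_t}.
$$
Combining \eqref{scalar} with Theorem \ref{thA}, we obtain
$$
\lim_{t\to+\infty}U_t^\epsilon(f\otimes\sqrt{dx})
=(-1)^{d/2}e^{-i\pi r/4}\,\frac{c(\xi+\epsilon)}{|c(\xi)|}\,\widetilde f(\xi,g\cdot b_o)\,e^{i(\xi+\epsilon)(H(g))}\otimes\sqrt{\frac\Omega{|c(\xi)|^2}} .
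$$
As $c$ is holomorphic near $\fa_+$, the right-hand side converges uniformly on compact sets when $\epsilon\to0$, and its limit is $(-1)^{d/2}e^{-i\pi r/4}\,\mathrm U(f\otimes\sqrt{dx})$.
\end{proof}

\begin{remark}
Each phase in the limit has its own source. The factor $e^{-i\pi r/4}$ is Fresnel's constant, the phase of $c$ comes from the integral over $\bar N$, and $(-1)^{d/2}$ comes from the congruence $V\equiv-\sigma V$ modulo $\fk$.
\end{remark}

\begin{thebibliography}{FHMN}

\bibitem[Do]{Do} J.~D. Dollard, \emph{Scattering into cones I: Potential scattering}, Comm. Math. Phys. 12 (1969), 193--203.

\bibitem[EO]{EO} M. Eguchi and K. Okamoto, \emph{The Fourier transform of the Schwartz space on a symmetric space}, Proc. Japan Acad. Ser. A 53 (1977), 237--241.

\bibitem[FHMN]{FHMN} A.~C. Ferreira, J. Hilgert, J.~M. Mour\~ao and J.~P. Nunes, \emph{Unitary equivalence of quantization of different Schr\"odinger models and Fourier--Helgason transform}, arXiv:2606.20290 (2026).

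\bibitem[He84]{He84} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem[He08]{He08} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem[HK]{HK} S. Helgason and A. Kor\'anyi, \emph{A Fatou-type theorem for harmonic functions on symmetric spaces}, Bull. Amer. Math. Soc. 74 (1968), 258--263.

\bibitem[Ka]{Ka} K. Kaizuka, \emph{Scattering theory for the Laplacian on symmetric spaces of noncompact type and its application}, J. Funct. Anal. 276 (2019), 329--379.

\bibitem[Li]{Li} W. Lisiecki, \emph{Blattner--Kostant--Sternberg pairing and Fourier transform on symmetric spaces}, Pacific J. Math. 130 (1987), 115--151.

\bibitem[Mi]{Mi} H.~L. Michelson, \emph{Fatou theorems for eigenfunctions of the invariant differential operators on symmetric spaces}, Trans. Amer. Math. Soc. 177 (1973), 257--274.

\bibitem[RS]{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

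\bibitem[STS]{STS} M.~A. Semenov-Tjan-\v Sanski\u{\i}, \emph{Harmonic analysis on Riemannian symmetric spaces of negative curvature and scattering theory}, Math. USSR Izv. 10 (1976), 535--563.

\end{thebibliography}

\end{document}
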